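\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Collapsing singularities and stable pairs]{The space of solutions of the mean field equation with collapsing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When vortex points of the singular mean field equation collapse, solutions may blow up although their mass does not concentrate. We show that this is only an apparent singularity of the space of all solutions. Let $N$ vortices move freely on a compact Riemann surface $M$, and add to the solutions all the non-concentrated limits of the kind found by Lee, Lin, Tarantello and Yang. For $\rho\notin8\pi\mathbb N$ and a generic weight, the resulting space is a closed manifold of dimension $2N$, and every added point is attained by a blow-up sequence. Under a curvature condition, which for constant data reads $\rho<4\pi(N+\chi(M))$, no genericity is needed and we identify the manifold. It is Thaddeus' projective variety of stable pairs, and the critical values $8\pi\mathbb N$ are the walls of his flips. As an application we determine, for every nonzero cohomology class, the behaviour as $c\to1$ of the immersions of constant mean curvature $c$ into hyperbolic $3$-manifolds.
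\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a compact Riemann surface of genus $\gamma$, with area $1$ and Gaussian curvature $K$, and let $h$ be a positive $C^2$ function. We study the mean field equation
\begin{equation}\label{mf}
\Delta u+\rho\left(\frac{he^{u}}{\int_Mhe^{u}}-1\right)=4\pi\sum_i\alpha_i(\delta_{q_i}-1),\qquad\int_Mu=0,
\end{equation}
where $\rho>0$ and $\alpha_i\in\mathbb N$. We regard the vortex points as an effective divisor $D=\sum\alpha_iq_i$ of degree $N=\sum\alpha_i\ge0$, that is, as a point of the symmetric product $M^{(N)}$. We write $\delta_D=\sum\alpha_i\delta_{q_i}$ and $G_D=\sum\alpha_iG(\cdot,q_i)$, where $G$ is the Green's function. Solutions are required to satisfy $u+4\pi G_D\in H^1(M)$. Equation \eqref{mf} describes conformal metrics with conical points, and it arises in several self-dual gauge theories.

If $D$ is fixed, blow-up forces the mass distribution $\rho he^u/\int he^u$ to concentrate, and it can occur only for $\rho\in8\pi\mathbb N$ \cite{bm,ls,bt}. For the other values of $\rho$ the Leray-Schauder degree is known \cite{cl2}. The solution set itself is known for large $\rho$ only in special situations, such as the one recently settled in \cite{cz}. If $D$ is allowed to move, Lin and Tarantello \cite{lt} discovered a second kind of blow-up. Lee, Lin, Tarantello and Yang described it as follows.
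\medskip

\noindent{\bf Theorem A.} \cite{llty} {\em Let $\rho\notin8\pi\mathbb N$. Suppose that some vortex points, of total multiplicity $\alpha$, tend to a point $\mathfrak q$, and that the others are fixed and different from $\mathfrak q$. Then a blow-up sequence of solutions has a subsequence which converges in $C^2_{\rm loc}(M\setminus\{\mathfrak q\})$. The limit solves \eqref{mf} with parameter $\rho-8\pi k>0$ and with multiplicity $\alpha-2k$ at $\mathfrak q$, for some integer $1\le k\le\alpha/2$.}
\medskip

For the underlying mass quantization see \cite{llyz,t1}. When two simple vortices collapse and the limit is non-degenerate, such solutions were constructed in \cite{lly} and shown to be unique in \cite{ll}. These works were motivated by the degree of the $SU(3)$ Toda system, which has now been computed \cite{llwyz1,llwyz2}. They leave open which of the limits in Theorem A really occur, and how these limits are attached to the set of all solutions. These are the questions we address.

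Let $\M_{N,\rho}$ be the set of all pairs $(D,u)$ such that $D\in M^{(N)}$ and $u$ solves \eqref{mf}. We call $(D,u)$ a {\em generalized solution} if there is an effective divisor $Z$, of degree $k\ge0$, such that
$$2Z\le D,\qquad 8\pi k<\rho,\qquad (D-2Z,u)\in\M_{N-2k,\rho-8\pi k}.$$
In this case
\begin{equation}\label{gen}
\Delta u+\mu-\rho=4\pi(\delta_D-N),\qquad\mu=(\rho-8\pi k)\frac{he^u}{\int_Mhe^u}+8\pi\delta_Z.
\end{equation}
So $Z$ is determined by $(D,u)$, and we call it the {\em bubble divisor}. We denote by $\Mb_{N,\rho}$ the set of generalized solutions, with the topology of $M^{(N)}\times L^1(M)$.

A solution is called {\em regular} if the linearization of \eqref{mf} with respect to both $u$ and $D$ is onto (Definition \ref{defreg}). This is weaker than non-degeneracy. Our first result says that the strata of $\Mb_{N,\rho}$ fit together without any singularity.

\begin{theorem}\label{th1}
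Let $N\ge0$ and $\rho>0$.
\begin{enumerate}
\item[(i)] If $\rho\notin8\pi\mathbb N$, then $\Mb_{N,\rho}$ is compact.
\item[(ii)] Let $(D_0,u_0)\in\Mb_{N,\rho}$ have bubble divisor $Z=\sum k_jp_j$ of degree $k$, and suppose that $(D_0-2Z,u_0)$ is regular. Then a neighbourhood of $(D_0,u_0)$ is homeomorphic to $\mathcal V\times\mathcal Y$. Here $\mathcal Y$ is a ball of dimension $2(N-2k)$, and $\mathcal V$ is a neighbourhood of $(z^{k_j},0)_j$ in the space $\C^{2k}$ of tuples of polynomials
$$(P_j,Q_j)_j,\qquad P_j\ \text{monic of degree}\ k_j,\quad\deg Q_j<k_j.$$
In a local coordinate $z$ at $p_j$, the bubble divisor of the corresponding point $(D,u)$ is the divisor of common zeros of $P_j$ and $Q_j$, and
$$u+4\pi G_D=-2\log(|P_j|^2+|Q_j|^2)+O(1)$$
uniformly. In particular, $(D_0,u_0)$ is a limit of points of $\M_{N,\rho}$.
\item[(iii)] If $\rho\notin8\pi\mathbb N$, then for $h$ in a residual set of positive $C^2$ functions, $\Mb_{N,\rho}$ is a closed topological manifold of dimension $2N$ (possibly empty), in which $\M_{N,\rho}$ is open and dense.
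\end{enumerate}
\end{theorem}

Part (i) is essentially Theorem A, of which we obtain a new proof. Parts (ii) and (iii) give its converse, for any number of bubbles and of collapsing vortices. We stress that the vortices of the approximating solutions are not prescribed in advance.

Next we identify this manifold. We set $d=N+2-2\gamma$ and assume that
\begin{equation}\label{cond}
\kappa:=4\pi N-\rho+2K-\Delta\log h\ \ge0,\qquad\kappa\not\equiv0.
\end{equation}
The function $-\kappa$ is the one which appears in the sharp estimates of Chen and Lin \cite{cl1}. Since $\int_M\kappa=4\pi d-\rho$, for constant $h$ and $K$ condition \eqref{cond} just says that $\rho$ lies below the Gauss-Bonnet value $4\pi d$.

Let $\mathcal P_N$ be the set of isomorphism classes of pairs $(\mathcal L,[\beta])$, where $\mathcal L$ is a holomorphic line bundle of degree $N$ and $\beta$ is a nonzero linear functional on $H^0(\mathcal L)$, taken up to a factor. As $d>0$, this is a projective bundle over $\operatorname{Pic}^N(M)$, of total complex dimension $N$. We say that an effective divisor $Z$ {\em spans} $\beta$ if $\beta$ vanishes on $H^0(\mathcal L(-Z))$. The {\em rank} $r(\beta)$ is the least degree of such a divisor. Thus $\{r\le m\}$ is a secant variety of $M$.

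The {\em moment class} of a solution $(D,u)$ is the point of $\mathcal P_N$ given by
\begin{equation}\label{moment}
\mathcal L=\OO(D),\qquad\beta(\psi)=\int_M\frac{\psi}{\phi}\,he^u,
\end{equation}
where $\phi\in H^0(\mathcal L)$ has divisor $D$. It records the integrals of the mass distribution against the meromorphic functions with poles bounded by $D$.

\begin{theorem}\label{th2}
Assume \eqref{cond}.
\begin{enumerate}
\item[(i)] Every solution is regular, and the moment class is a homeomorphism from $\M_{N,\rho}$ onto $\{\beta\in\mathcal P_N:\ 8\pi r(\beta)>\rho\}$.
\item[(ii)] Let $\rho=8\pi m$ and $r(\beta)=m$. Then exactly one divisor $Z$ of degree $m$ spans $\beta$. As $\rho'\uparrow\rho$, the mass distribution of the solution in $\M_{N,\rho'}$ with moment class $\beta$ tends to $8\pi\delta_Z$. Every effective divisor of degree $m$ arises in this way.
\end{enumerate}
\end{theorem}

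By a {\em pair} $(E,s)$ we mean a holomorphic bundle $E$ of rank two with a holomorphic section $s\not\equiv0$. For an integer $0\le m<d/2$, a pair of degree $d$ is called {\em $m$-stable} if every line subbundle $L\subset E$ satisfies
$$\deg L\le m\ \text{ if } s\in H^0(L),\qquad\deg L\le d-m-1\ \text{ if } s\notin H^0(L).$$

\noindent{\bf Theorem B.} (\cite{bd,th}; for arbitrary genus see \cite{kn} and \cite[Section 3]{bgmn}) {\em The $m$-stable pairs of degree $d$ have a coarse moduli space $\mathcal T_m$, whose points are their isomorphism classes. If it is not empty, it is smooth and projective, of dimension $d+2\gamma-2=N$.}
\medskip

One has $\mathcal T_0=\mathcal P_N$. In his proof of the Verlinde formula, Thaddeus \cite{th} showed (for $\gamma\geq2$ and fixed determinant) that $\mathcal T_1$ is the blow-up of $\mathcal T_0$ along $\{r=1\}$, and that each later $\mathcal T_m$ comes from $\mathcal T_{m-1}$ by a flip. Our main result is the following.

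\begin{theorem}\label{th3}
Assume \eqref{cond} and let $\rho\in(8\pi m,8\pi(m+1))$. Then $\Mb_{N,\rho}$ is the closure of $\M_{N,\rho}$, and it is homeomorphic to $\mathcal T_m$. Under this homeomorphism the bubble divisor is the zero divisor of $s$.
\end{theorem}

So the wall crossing behind the jump of the degree at $\rho=8\pi m$ is a Thaddeus flip. The locus removed by the flip consists of solutions which concentrate as $\rho\uparrow8\pi m$. The locus inserted consists of the limits in Theorem A with $m$ bubbles.

Let us illustrate this on the round sphere with $h\equiv1$. The case $N=2l$, $\rho\in(8\pi l,8\pi(l+1))$ is the model case of \cite{llty}. Here stability means that $E=\OO(l+1)^{\oplus2}$ and that the two components of $s$ are linearly independent. Hence $\Mb_{N,\rho}$ is the Grassmannian of planes in $\C^{l+2}$. If $N$ is odd, every bundle of degree $N+2$ has a line subbundle of degree at least $(N+3)/2$. By Lemma \ref{ext}, every $\beta$ then has rank at most $(N+1)/2$. Hence for $4\pi(N+1)\le\rho<4\pi(N+2)$ equation \eqref{mf} has no solution, wherever the vortices are placed.

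Finally we apply the method to a geometric problem in which collapsing singularities cannot be avoided. Let $\gamma\ge2$, let $K$ be constant, and let $\Omega$ be the canonical bundle. Consider an immersion of $M$ into a hyperbolic $3$-manifold with constant mean curvature $c$, induced metric $e^vg$ and Hopf differential $\phi$. With $t=1-c^2$, the Gauss-Codazzi equations are the first two conditions in
\begin{equation}\label{cmc}
\begin{cases}
\Delta v-2K=2te^v+8|\phi|^2e^{-v},\qquad\phi\in H^0(\Omega^2),\\
\int_Me^{-v}\langle\psi,\phi\rangle=\beta(\psi)\quad\text{for all }\psi\in H^0(\Omega^2).
\end{cases}
\end{equation}
The last condition prescribes a class $\beta\in H^0(\Omega^2)^*$, as proposed by Gon\c calves and Uhlenbeck \cite{gu}. For every $\beta$ and $0<t\le1$, problem \eqref{cmc} has a unique solution $(v_t,\phi_t)$ \cite{hlt}. As $t\to0$, the zeros of $\phi_t$ may collapse at the blow-up points. Tarantello \cite{t1,t2} and Tarantello-Trapani \cite{tt1,tt2} derived necessary conditions for this blow-up, and so obtained immersions with $c=1$ for generic $\beta$. We can treat every $\beta\neq0$.

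\begin{theorem}\label{th4}
Let $\beta\ne0$ and $r=r(\beta)$.
\begin{enumerate}
\item[(i)] Suppose that $r\ge\gamma$, or that $r=\gamma-1$ and two different divisors of degree $r$ span $\beta$. Then $(v_t,\phi_t)$ converges smoothly, as $t\to0$, to a solution of \eqref{cmc} with $t=0$. This is the only such solution if and only if $r\ge\gamma$.
\item[(ii)] In all other cases, \eqref{cmc} has no solution with $t=0$. Exactly one divisor $Z=\sum k_jp_j$ of degree $r$ spans $\beta$, and
$$8|\phi_t|^2e^{-v_t}\rightharpoonup8\pi\delta_Z\quad\text{as }t\to0.$$
If $r\le\gamma-2$, then $te^{v_t}g$ converges uniformly to the conformal hyperbolic metric with cone angles $2\pi(1+2k_j)$ at the points $p_j$. If $r=\gamma-1$, it converges uniformly to $0$.
\end{enumerate}
\end{theorem}

In particular, along this family blow-up always implies concentration. For $\gamma=2$, case (ii) occurs exactly when $\beta$ is a multiple of the evaluation at one of the six Weierstrass points.

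Our method is to write \eqref{mf} as an equation for a connection on a rank two bundle and a holomorphic section $s$. The curvature of the connection stays bounded, and a bubble is merely a zero of the limit of $s$. Several ingredients are known. For $\kappa\equiv0$, the link between solutions and extensions of line bundles comes from the Narasimhan-Seshadri theorem \cite{ns}, and was developed by Li, Song and Xu \cite{lsx}. The solvability criterion at $t=0$ in Theorem \ref{th4} can also be read off from that link. When $s$ has no zeros and $\kappa$ is a positive constant, our rank two equation is the Hermitian-Einstein equation for extensions of Bradlow-Garc\'ia-Prada \cite{bg} and Daskalopoulos-Uhlenbeck-Wentworth \cite{duw}. So, once Lemma \ref{corr} is available, the bijectivity in Theorem \ref{th2}(i) is essentially their Hitchin-Kobayashi correspondence. We reprove it because we need to know how the solutions degenerate. For this we use limits of bundle isomorphisms, an idea of Donaldson \cite{d}. Problem \eqref{cmc} is also known to be related to nilpotent Higgs bundles \cite{hi,lm}. What we add is the analysis of sections with zeros, and its identification with the blow-up of \eqref{mf}.
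\medskip

The paper is arranged as follows. In section 2 we introduce the rank two equation and prove its compactness. Section 3 contains the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in section 4, and Theorem \ref{th4} in section 5.

\section{A rank two formulation of Equation (\ref{mf})}
Let $\kappa$ be defined as in \eqref{cond}. No sign is assumed in sections 2 and 3. With $e^U=\rho he^u/\int he^u$, equation \eqref{mf} becomes
\begin{equation}\label{U}
\Delta U+e^U=4\pi\delta_D+2K-\kappa.
\end{equation}
Conversely, integration of \eqref{U} gives $\int e^U=\rho$, so the two equations are equivalent. The function $\kappa$ does not change when $(N,\rho)$ is replaced by $(N-2k,\rho-8\pi k)$. Hence generalized solutions correspond to solutions of \eqref{U} with $D-2Z$ in place of $D$.

We use the following conventions. If $g=e^{2\sigma}|dz|^2$, the form $dz$ has norm $e^{-\sigma}$. For a unitary connection $A$ on a Hermitian bundle, we define the Hermitian endomorphism $R_A$ by $iF_A=R_A\,\mathrm dv_g$. Then $\int\tr R_A$ is $2\pi$ times the degree. Connections are of class $W^{1,4}$, while sections and gauge transformations are of class $W^{2,4}\subset C^1$. The operator $\db_A$ has local holomorphic frames of class $W^{2,4}$. So we may equally speak of a holomorphic bundle with a metric $H$ of class $W^{2,4}$ and its Chern connection.

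A {\em configuration} $(A,s)$ consists of a unitary connection on a Hermitian bundle $E$ of rank two and degree $d$, and a section $s\not\equiv0$ with $\db_As=0$. Two configurations are equivalent if they differ by a unitary isomorphism and a constant factor in $s$. We denote by $Z$ the zero divisor of $s$, and by $\Pi_s$ the orthogonal projection onto $\C s$, which is defined off $Z$. We put
\begin{equation}\label{defs}
\Lambda=\det E,\qquad\phi=s\wedge\nabla_As\in\Gamma(\Omega\otimes\Lambda),\qquad e^U=\frac{8|\phi|^2}{|s|^4},
\end{equation}
where $e^U$ is allowed to vanish identically. For any $\kappa\in L^\infty(M)$ we set $\rho=4\pi d-\int\kappa$ and consider the equation
\begin{equation}\label{main}
\mathcal F(A,s):=R_A-\pi d\,I+\frac\kappa4(2\Pi_s-I)=0.
\end{equation}

Suppose first that $s$ has no zeros. Let $\ell=\log|s|^2$, and let $B$ be the connection induced on $\Lambda$. The isometry $e\mapsto(\langle e,s\rangle,s\wedge e)/|s|$ identifies $E$ with $\underline\C\oplus\Lambda$. In this splitting
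\begin{equation}\label{normal}
s=\binom{e^{\ell/2}}{0},\qquad
\nabla_A=\begin{pmatrix}\mathrm d+\frac12(\partial-\db)\ell&-e^{-\ell}\phi^*\\ e^{-\ell}\phi&\nabla_B-\frac12(\partial-\db)\ell\end{pmatrix}.
\end{equation}
Indeed, the first column is forced by $\db_As=0$, by unitarity and by the definition of $\phi$. The second column is then forced by unitarity and by the definition of $B$. Conversely, \eqref{normal} defines a configuration for any $(B,\phi,\ell)\in W^{1,4}\times W^{1,4}\times W^{2,4}$. Computing the curvature of \eqref{normal}, we find
\begin{equation}\label{comp}
\begin{gathered}
\tr\mathcal F=R_B-2\pi d,\qquad\mathcal F_{21}\,\mathrm dv_g=ie^{-\ell}\,\db_B\phi,\\
-2\mathcal F_{11}=\Delta\ell-4e^{-2\ell}|\phi|^2+2\pi d-\frac\kappa2.
\end{gathered}
\end{equation}

\begin{lemma}\label{corr}
{\rm(i)} For every solution of \eqref{main}, the section $\phi$ is holomorphic and
\begin{equation}\label{mass}
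2\Delta\log|s|^2=e^U+8\pi\delta_Z+\kappa-4\pi d,\qquad\int_Me^U+8\pi\deg Z=\rho.
\end{equation}
{\rm(ii)} Let $\kappa$ be defined as in \eqref{cond}. Let $D$ be the divisor of $\phi$, and let $u$ be $U-\log h$ minus its mean. Then $(A,s)\mapsto(D,u)$ is a bijection from the equivalence classes of solutions of \eqref{main} with $\phi\not\equiv0$ onto $\Mb_{N,\rho}$. The bubble divisor of $(D,u)$ is $Z$.
\end{lemma}

\begin{proof}
Let $Z=0$. Then (i) follows from \eqref{comp}. If $R_B=2\pi d$ and $\phi\not\equiv0$ is holomorphic, then $\deg D=d+2\gamma-2=N$ and
\begin{equation}\label{PL}
\Delta\log|\phi|^2=4\pi\delta_D+2K-4\pi d.
\end{equation}
Since $U=\log(8|\phi|^2)-2\ell$, the equation $\mathcal F_{11}=0$ is then equivalent to \eqref{U}. Conversely, $D$ determines $\Lambda=\OO(D)\otimes\Omega^{-1}$ with its constant curvature connection, and it determines $\phi$ up to a factor. Then $U$ determines $\ell$. Replacing $\phi$ by $c^2\phi$ amounts to replacing $s$ by $cs$. So the classes with $Z=0$ correspond bijectively to $\M_{N,\rho}$.

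In general let $k=\deg Z$. Give $\OO(Z)$ a metric of constant curvature $2\pi k$, and let $\theta$ be its canonical section. Write
\begin{equation}\label{twist}
E=E'\otimes\OO(Z),\qquad s=s'\otimes\theta.
\end{equation}
Then $s'$ has no zeros, $\deg E'=d-2k$, and $\phi=\theta^2\phi'$. Neither $\mathcal F$ nor $e^U$ changes when we pass to $(E',s')$. Since $\Delta\log|\theta|^2=4\pi(\delta_Z-k)$, both assertions follow from the first case.
\end{proof}

From now on we take all configurations on one fixed Hermitian bundle, and we normalize them by $\|s\|_{L^2}=1$.

\begin{lemma}\label{cpt}
Let $(A_n,s_n)$ solve \eqref{main} with functions $\kappa_n$ which converge weakly-$*$ to $\kappa$ in $L^\infty$. Along a subsequence, and after gauge transformations, $A_n\to A$ weakly in $W^{1,4}$ and uniformly, and $s_n\to s$ in $C^1$. The limit $(A,s)$ solves \eqref{main} with $\kappa$, and
\begin{equation}\label{meas}
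\log|s_n|\to\log|s|\ \text{ in }L^1,\qquad e^{U_n}+8\pi\delta_{Z_n}\rightharpoonup e^U+8\pi\delta_Z.
\end{equation}
If $\kappa_n=\kappa$ for all $n$, the convergence can be made strong in $W^{1,4}\times W^{2,4}$.
\end{lemma}

\begin{proof}
By \eqref{main} the curvatures are uniformly bounded. Uhlenbeck's theorem \cite{u} gives gauges in which $A_n$ is bounded in $W^{1,4}$. By the elliptic estimate for $\db$, the sections $s_n$ are bounded in $W^{2,4}$. This gives the stated convergence, with $\db_As=0$ and $\|s\|_{L^2}=1$. The section $s$ has finitely many zeros. Hence $\Pi_{s_n}\to\Pi_s$ almost everywhere and in $L^4$, and \eqref{main} passes to the limit.

By \eqref{mass}, the measures $\Delta\log|s_n|$ are bounded. So the functions $\log|s_n|$, minus their means, are precompact in $L^1$. Since $\log|s_n|\to\log|s|$ off $Z$, we obtain the first part of \eqref{meas}. The second part follows from \eqref{mass}.

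If $\kappa_n=\kappa$, we may in addition put $A_n$ in Coulomb gauge relative to $A$ \cite[Theorem F]{w}. By \eqref{main}, $F_{A_n}\to F_A$ in $L^4$. The elliptic estimates for $\mathrm d_A\oplus\mathrm d_A^*$ and for $\db_A$ now give strong convergence.
\end{proof}

\begin{proposition}\label{top}
A sequence converges to $(D,u)$ in $\Mb_{N,\rho}$ if and only if, after gauge transformations, its configurations converge to that of $(D,u)$ in $W^{1,4}\times W^{2,4}$.
\end{proposition}

\begin{proof}
If the configurations converge, then $\phi_n\to\phi\not\equiv0$ uniformly. Counting zeros by winding numbers, we get $D_n\to D$. By \eqref{PL},
\begin{equation}\label{profile}
u_n+4\pi G_{D_n}=-2\log|s_n|^2+2\int_M\log|s_n|^2+f_0,
\end{equation}
where $f_0$ is a fixed continuous function. So $u_n\to u$ in $L^1$ by \eqref{meas}.

Conversely, let $(D_n,u_n)\to(D,u)$. By Lemma \ref{cpt}, every subsequence of configurations has a further subsequence which converges strongly modulo gauge. By \eqref{gen} and \eqref{meas}, the measure $e^U+8\pi\delta_Z$ of the limit is the measure $\mu$ of $(D,u)$. This measure is not purely atomic, so the limit has $\phi\not\equiv0$. By the first part, the limit represents $(D,u)$.
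\end{proof}

\section{The proof of Theorem \ref{th1}}
The universal divisor on $M^{(N)}\times M$ allows us to choose, locally in $D$, a smooth family $(B_D,\phi_D)$ on a fixed Hermitian line bundle, such that $R_{B_D}=2\pi d$ and $\phi_D$ is holomorphic with divisor $D$. By Lemma \ref{corr} and Proposition \ref{top}, $\M_{N,\rho}$ is locally the zero set of the smooth map
$$\mathcal G:M^{(N)}\times W^{2,4}\to L^4,\qquad\mathcal G(D,\ell)=\Delta\ell-4e^{-2\ell}|\phi_D|^2+2\pi d-\frac\kappa2.$$
Another choice of the family only shifts $\ell$ by a smooth function of $D$.

\begin{definition}\label{defreg}
A solution is {\em regular} if the derivative of $\mathcal G$ at it is onto.
\end{definition}

The derivative with respect to $\ell$ is $\Delta+e^U$, and its invertibility is the usual non-degeneracy. The map $\mathcal G$ is Fredholm of index $2N$. So $\M_{N,\rho}$ is a manifold of dimension $2N$ near a regular solution.

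Let $\mathcal C$ be the set of normalized configurations. The derivative of $\db_As$ is $(a,\dot s)\mapsto\db_A\dot s+a^{0,1}s$. It is onto, because $\db_A$ is Fredholm and a form orthogonal to all $a^{0,1}s$ vanishes off $Z$. Hence $\mathcal C$ is a Banach manifold. The map $\mathcal F$ takes values in the space $\mathcal H$ of Hermitian endomorphisms of class $L^4$ whose trace has mean zero. It is smooth near a configuration in which $s$ has no zeros.

\begin{lemma}\label{onto}
At the configuration of a regular solution in $\M_{N,\rho}$, the derivative of $\mathcal F:\mathcal C\to\mathcal H$ is onto.
\end{lemma}

\begin{proof}
Since $\mathcal F$ is invariant under scaling of $s$, we may ignore the normalization. We vary $(B,\phi,\ell)$ in \eqref{normal} and use \eqref{comp}. Variations of $B$ produce every trace of mean zero.

Next, harmonic variations $\dot B$ and arbitrary $\dot\phi$ leave the trace unchanged. They change $\db_B\phi$ by $\db_B\dot\phi+\dot B^{0,1}\wedge\phi$. This is arbitrary, since multiplication by $\phi$ maps $H^1(\OO)$ onto $H^1(\Omega\otimes\Lambda)$.

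Finally, variations within the family $(B_D,\phi_D,\ell)$ leave both $\tr\mathcal F$ and $\mathcal F_{21}$ unchanged. By regularity they produce every $\mathcal F_{11}$.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1}.} If $\rho\notin8\pi\mathbb N$, then by \eqref{mass} every solution of \eqref{main} has $\phi\not\equiv0$. So (i) follows from Lemma \ref{cpt} and Proposition \ref{top}.

To prove (ii), let $c_0=(A_0,s_0)$ be the configuration of $(D_0,u_0)$. The difficulty is that $s\mapsto\Pi_s$ is not differentiable at $s_0$. We shall confine this defect to finitely many parameters.
\medskip

\noindent Step 1. We construct the polynomials.
\medskip

Choose small disjoint closed coordinate discs $\mathbb D_j$ centred at $p_j$. On a slightly larger disc, choose an $A_0$-holomorphic frame $(e_1,e_2)$ such that $s_0=z^{k_j}e_1$. For $A$ near $A_0$, write $\db_A=\db+a$ in this frame. Let $T:W^{1,4}(\mathbb D_j)\to W^{2,4}(\mathbb D_j)$ be a bounded right inverse of $\db$. The columns of the solution $X$ of $X+T(aX)=I$ form an $A$-holomorphic frame $(e_1^A,e_2^A)$ on $\mathbb D_j$. It depends smoothly on $A|_{\mathbb D_j}$.

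For $c=(A,s)$ near $c_0$, write $s=f_1e_1^A+f_2e_2^A$. The functions $f_i$ lie in the Banach algebra of holomorphic functions in $W^{2,4}(\mathbb D_j)$. Let $a_1,a_2$ vary in this algebra, and let $P_j,Q_j$ be as in the theorem. The map
$$(a_1,a_2,P_j,Q_j)\longmapsto(f_1,f_2)=(a_1P_j,\ a_2P_j+Q_j)$$
has invertible derivative at $(1,0,z^{k_j},0)$. By the inverse function theorem,
\begin{equation}\label{PQ}
s=P_j\,\varepsilon_1(c)+Q_j\,\varepsilon_2(c)\quad\text{in }\mathbb D_j,
\end{equation}
where $\varepsilon_1=a_1e_1^A+a_2e_2^A$ and $\varepsilon_2=e_2^A$. Both the holomorphic frame $(\varepsilon_1,\varepsilon_2)$ and the tuple $\lambda(c)=(P_j,Q_j)_j\in\C^{2k}$ depend smoothly on $c$.

Outside the discs $s$ has no zeros. So the zero divisor of $s$ is given by the common zeros of $P_j$ and $Q_j$. It equals $Z$ if and only if $\lambda(c)=\lambda_0:=(z^{k_j},0)_j$.

We claim that $\lambda$ is a submersion at $c_0$. Given $(\dot P_j,\dot Q_j)$, put $\dot s=\sum_j\chi_j(\dot P_je_1+\dot Q_je_2)$, where $\chi_j$ is a cut-off function equal to $1$ near $\mathbb D_j$. Then $\db_{A_0}\dot s$ is supported outside the discs, where $s_0\ne0$. So we can solve $a^{0,1}s_0=-\db_{A_0}\dot s$ with $a$ supported outside the discs. We add to $\dot s$ a real multiple of $s_0$ to preserve the normalization. The resulting vector is tangent to $\mathcal C$, and its image under the derivative of $\lambda$ is $(\dot P_j,\dot Q_j)_j$.
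\medskip

\noindent Step 2. We treat the polynomials as independent parameters.
\medskip

For $\lambda'=(P_j',Q_j')_j$ near $\lambda_0$, let $\Pi(c,\lambda')$ be the orthogonal projection onto the line spanned by $P_j'\varepsilon_1(c)+Q_j'\varepsilon_2(c)$ in $\mathbb D_j$, and let it be $\Pi_s$ outside the discs. (Primes do not denote derivatives here.) Define
$$\Phi(c,\lambda')=\Big(R_A-\pi d\,I+\frac\kappa4\big(2\Pi(c,\lambda')-I\big),\ \lambda(c)-\lambda'\Big)\in\mathcal H\times\C^{2k}.$$
Then $\Phi=0$ if and only if $c$ solves \eqref{main} and $\lambda'=\lambda(c)$.

At a point $z\in\mathbb D_j$, the projection is a smooth function of the frame and of $[P_j'(z):Q_j'(z)]$, which lies in the {\em compact} space $\mathbb{CP}^1$. If $\lambda'$ runs through a convergent sequence, this point of $\mathbb{CP}^1$ converges for all but finitely many $z$. Moreover, the frame depends smoothly on $c$ with values in $C^0$. By dominated convergence, $\Phi$ is continuous and differentiable in $c$, and $\partial_c\Phi$ is continuous in $(c,\lambda')$ in the operator norm.

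The operator $\partial_c\Phi(c_0,\lambda_0)$ is onto. Indeed, its second component is onto by Step 1. After normalization, \eqref{twist} maps the nearby configurations on $E'$ smoothly into $\{\lambda=\lambda_0\}$. On them, the first component of $\Phi(\cdot,\lambda_0)$ is the map $\mathcal F$ of $E'$. The derivative of this map is onto by Lemma \ref{onto}.
\medskip

\noindent Step 3. We apply the implicit function theorem.
\medskip

A gauge transformation which fixes $c_0$ fixes both $s_0$ and $\nabla_{A_0}s_0$. Since $s_0\wedge\nabla_{A_0}s_0\not\equiv0$, it is the identity. Let $\mathcal S$ be the set of $c\in\mathcal C$ near $c_0$ such that $c-c_0$ is $L^2$-orthogonal to the gauge orbit at $c_0$. By the usual slice theorem (see \cite[Section 4.2]{dk}), $\mathcal S$ is a submanifold which maps homeomorphically onto a neighbourhood of the class of $c_0$ in $\mathcal C$ modulo gauge.

The map $\Phi(\cdot,\lambda_0)$ vanishes on the orbit of $c_0$. So $\partial_c\Phi(c_0,\lambda_0)$ is still onto when restricted to $T_{c_0}\mathcal S$. If $(a,\dot s)$ lies in the kernel of this restriction, then $\mathrm d_{A_0}a$ and $\mathrm d_{A_0}^*a$ are given by compact operators applied to $(a,\dot s)$, and $\db_{A_0}\dot s=-a^{0,1}s_0$. By the elliptic estimates the kernel is finite dimensional.

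We can now use the implicit function theorem with the continuous parameter $\lambda'$. It shows that the solutions in $\mathcal S$ near $c_0$ form a continuous graph over $\mathcal V\times\mathcal Y$, where $\mathcal V$ is a neighbourhood of $\lambda_0$ and $\mathcal Y$ is a ball in the kernel. By Proposition \ref{top}, this graph is a neighbourhood of $(D_0,u_0)$ in $\Mb_{N,\rho}$.

The subset $\{\lambda_0\}\times\mathcal Y$ consists of the points with bubble divisor $Z$. So it is a neighbourhood of a regular point of $\M_{N-2k,\rho-8\pi k}$, and $\dim\mathcal Y=2(N-2k)$. The estimate for $u$ follows from \eqref{profile} and \eqref{PQ}. Tuples with coprime $P_j,Q_j$ are dense in $\mathcal V$, and they give points of $\M_{N,\rho}$. This proves (ii).
\medskip

For (iii), regard $\mathcal G$ as a smooth function of $\log h\in C^2(M)$ as well. The variations of $\log h$ give a dense set of functions of mean zero, and the variation $\dot\ell=1$ gives $e^U$. Since $\Delta+e^U$ is Fredholm, the full derivative is onto. We cover $M^{(N)}$ by finitely many charts and apply the Sard-Smale theorem. It follows that all solutions are regular for $h$ in a residual set. We do this for each of the finitely many pairs $(N-2k,\rho-8\pi k)$, and conclude by (i) and (ii). \hfill$\square$

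\section{The proof of Theorem \ref{th2} and Theorem \ref{th3}}
We now fix a pair $(E,s)$ of degree $d$ in which $s$ has no zeros, and we regard \eqref{main} as an equation $\mathcal F(H)=0$ for the metric. The pair defines an extension
\begin{equation}\label{seq}
0\longrightarrow\OO\xrightarrow{\ s\ }E\xrightarrow{\ s\wedge\ }\Lambda\longrightarrow0.
\end{equation}
By Serre duality, its class $\beta\in H^1(\Lambda^{-1})$ is a linear functional on $H^0(\Omega\otimes\Lambda)$. In this way $\mathcal P_N$ classifies the pairs without zeros for which \eqref{seq} does not split. We put $r(0)=0$. The second part of the next lemma is classical \cite{ln}.

\begin{lemma}\label{ext}
{\rm(i)} For any metric on $E$ we have, up to a universal constant factor,
$$\beta(\psi)=\int_M\langle\psi,\phi\rangle|s|^{-4}.$$
In particular, for a solution of \eqref{main} with $\phi\not\equiv0$, the class of \eqref{seq} is the moment class \eqref{moment}.

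{\rm(ii)} If a line subbundle $L$ does not contain $s$, the zero divisor $Z_L$ of the image of $s$ in $E/L$ spans $\beta$, and $\deg L=d-\deg Z_L$. Every divisor of degree $r(\beta)$ which spans $\beta$ is of this form. So the largest degree of such a subbundle is $d-r(\beta)$.
\end{lemma}

\begin{proof}
In \eqref{normal}, the map $\nu\mapsto(0,e^{-\ell/2}\nu)$ splits \eqref{seq}. Its $\db$ equals $-e^{-2\ell}\phi^*\otimes s$. Pairing with $\psi$ gives the formula in (i). We also have $8\langle\psi,\phi\rangle|s|^{-4}=(\psi/\phi)e^U$.

By Serre duality, $Z$ spans $\beta$ if and only if $\beta$ maps to zero in $H^1(\Lambda^{-1}(Z))$. This says that the inclusion $\Lambda(-Z)\to\Lambda$ lifts to $E$. Now $s\wedge$ identifies $L$ with $\Lambda(-Z_L)$, so $Z_L$ spans $\beta$. Conversely, suppose that a lift of $\Lambda(-Z)$ vanishes at $p$. Then $p\le Z$ and $Z-p$ spans $\beta$. So if no smaller divisor $Z'<Z$ spans $\beta$, the image of the lift is a subbundle $L$ with $Z_L=Z$.
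\end{proof}

For two different line subbundles, the wedge product $L\otimes L'\to\Lambda$ is nonzero. Hence
\begin{equation}\label{two}
\deg L+\deg L'\le d,\quad\text{with equality only if }E=L\oplus L'.
\end{equation}
In particular, if $r(\beta)<d/2$, only one divisor of degree $r(\beta)$ spans $\beta$.

Let $L$ be a line subbundle, with orthogonal projection $\Pi_L$. For any solution of \eqref{main}, with or without zeros, the Chern-Weil formula gives
\begin{equation}\label{CW}
2\pi\deg L=2\pi d-\frac\rho4-\frac12\int_M\kappa\tr(\Pi_s\Pi_L)-2\int_M|\db\Pi_L|^2.
\end{equation}
So, if $\kappa\ge0$, every line subbundle satisfies
\begin{equation}\label{bound}
\deg L\le d-\frac{\rho}{8\pi}.
\end{equation}

\begin{lemma}\label{uniq}
Let $\kappa\ge0$ and $\beta\ne0$, and let $H$ solve \eqref{main}.
\begin{enumerate}
\item[(i)] We have $\rho\le8\pi r(\beta)$. Any other solution is a constant multiple of $He^\xi$, where $\xi$ is traceless, Hermitian and parallel.
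\item[(ii)] If $\kappa\not\equiv0$, then $\rho<8\pi r(\beta)$, and $H$ is unique up to a constant factor. Moreover, $H$ can be continued smoothly to a solution for all nearby $\kappa\in L^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\phi\not\equiv0$ by Lemma \ref{ext}(i). So $s$ does not lie in a parallel line subbundle.

Apply \eqref{bound} to a subbundle $L$ of degree $d-r(\beta)$. This gives $\rho\le8\pi r(\beta)$. In case of equality, \eqref{CW} shows that $L$ is parallel and that $s\perp L$ almost everywhere on $\{\kappa>0\}$. If $\kappa\not\equiv0$, the holomorphic section $\Pi_Ls$ then vanishes identically. So $s$ lies in the parallel subbundle $L^\perp$, which is impossible.

Let $He^\xi:=H(e^\xi\cdot,\cdot)$ be another solution, with $\xi$ Hermitian. Taking traces in \eqref{main}, we see that $\tr\xi$ is constant, and we may assume it is zero. Along $H_\tau=He^{\tau\xi}$, the curvature has derivative $\db\partial_{H_\tau}\xi$, and $\tr(\Pi_s\xi)=\langle\xi s,s\rangle/|s|^2$. Therefore
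\begin{equation}\label{convex}
\frac{\mathrm d}{\mathrm d\tau}\int_M\tr(\mathcal F(H_\tau)\xi)=\int_M\Big(2|\db\xi|^2+\frac\kappa2\,\frac{|s\wedge\xi s|^2}{|s|^4}\Big)\ge0,
\end{equation}
where the norms are those of $H_\tau$. The integral on the left vanishes at $\tau=0$ and at $\tau=1$. So $\db\xi=0$, and $\xi$ is parallel because it is Hermitian. If $\kappa\not\equiv0$, the holomorphic section $s\wedge\xi s$ vanishes as well. A nonzero $\xi$ would have parallel eigenlines, one of which contains $s$. Hence $\xi=0$.

Finally, consider the smooth map $\xi\mapsto e^{\xi/2}\mathcal F(He^\xi)e^{-\xi/2}$ from traceless Hermitian endomorphisms in $W^{2,4}$ to those in $L^4$. Its derivative at $0$ is $\frac12\nabla^*\nabla$ plus a term of order zero, so it has index zero. If $\kappa\not\equiv0$, it is injective, by \eqref{convex} at $\tau=0$ and the argument just given. The implicit function theorem completes the proof.
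\end{proof}

The next proposition describes all the ways in which solutions on a fixed pair can degenerate.

\begin{proposition}\label{deg}
Let $\beta\ne0$. Let $H_n$ solve \eqref{main} with $\kappa_n\ge0$, where $\kappa_n\to\kappa$ weakly-$*$ in $L^\infty$, and suppose that $\rho=\lim\rho_n>0$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] Constant multiples of $H_n$ converge in $C^1$ to a metric which solves \eqref{main} with $\kappa$.
\item[(b)] We have $\rho=8\pi r(\beta)$ and $e^{U_n}\rightharpoonup8\pi\delta_Z$, where $Z$ has degree $r(\beta)$ and spans $\beta$. Moreover, for every line subbundle $L$ but one, $\tr(\Pi_s\Pi_L)\to1$ almost everywhere, the projections being taken with respect to $H_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(A_n,s_n)$ be the normalized configurations. Let $(A_\infty,s_\infty)$ be the limit given by Lemma \ref{cpt}, with holomorphic bundle $E_\infty$ and zero divisor $Z_\infty$. There are holomorphic isomorphisms $f_n$ from $E$ to the bundle of $A_n$ which are constant multiples of isometries for $H_n$ and satisfy $f_ns\in\C s_n$. We scale them to have $L^2$ norm $1$ with respect to a fixed metric on $E$.

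By the elliptic estimate for $\db$, the $f_n$ are bounded in $W^{2,4}$. So a subsequence converges in $C^1$ to a nonzero holomorphic map
$$f:E\to E_\infty,\qquad fs\in\C s_\infty.$$
Suppose $\det f\not\equiv0$. Since $\det f$ is a section of a line bundle of degree zero, $f$ is an isomorphism. Pulling back the metric by $f_n$ and $f$, we obtain (a).

Otherwise the kernel sheaf of $f$ is a line subbundle $L_0$. If $fs=0$, then $f$ induces a nonzero map $\Lambda\to E_\infty$. So $E_\infty$ has a line subbundle of degree at least $d$, contrary to \eqref{bound}. Hence $s$ does not lie in $L_0$, and $s_\infty$ is a multiple of $fs$. Since $f$ factors through $E/L_0$, we get $Z_\infty\ge Z_{L_0}$. By Lemma \ref{ext}, \eqref{mass} and Lemma \ref{uniq}(i),
$$8\pi r(\beta)\le8\pi\deg Z_{L_0}\le8\pi\deg Z_\infty\le\rho=\lim\rho_n\le8\pi r(\beta).$$
So equality holds throughout. Thus $Z_\infty=Z_{L_0}$ and $e^{U_\infty}\equiv0$, and \eqref{meas} gives the concentration. If $L\ne L_0$, then at all but finitely many points the lines $f_n(L)$ and $\C f_ns$ both converge to the image of $f$. This proves (b).
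\end{proof}

\noindent{\em Proof of Theorem \ref{th2}.} By Lemmas \ref{corr}, \ref{ext} and \ref{uniq}, the moment class is injective and takes its values in $\{8\pi r>\rho\}$. Given a solution and $f\in L^4$, Lemma \ref{uniq}(ii) applied to $\kappa+2\epsilon f$ gives a smooth curve with $\mathcal G(D_\epsilon,\ell_\epsilon)=\epsilon f$. So every solution is regular.

Now let $8\pi r(\beta)>\rho$. For $\rho'\in(0,\rho]$, condition \eqref{cond} holds with $\kappa'=\kappa+\rho-\rho'$. Let $S$ be the set of $\rho'\in(0,\rho]$ for which there is a solution with moment class $\beta$. It is open by Lemma \ref{uniq}(ii). It is closed by Proposition \ref{deg}, since alternative (b) is excluded.

To see that $S$ is not empty, take $\rho'<8\pi$ and give $\Lambda$ a metric of constant curvature. On the functions $w\in H^1(M)$ of mean zero, consider
$$J(w)=\frac12\int_M|\nabla w|^2+\int_M(4\pi d-\kappa')w-\rho'\log\min_{\beta(\psi)=1}\int_M|\psi|^2e^w,$$
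where $\psi$ ranges over $H^0(\Omega\otimes\Lambda)$. The minimum is a smooth function of the Gram matrix of the inner product $\int\langle\cdot,\cdot\rangle e^w$. So it is smooth and weakly sequentially continuous in $w$. It is at most $C\int e^w$, so $J$ is coercive by the Moser-Trudinger inequality.

Let $w$ minimize $J$, and let $\phi$ attain the inner minimum. Put $e^U=\rho'|\phi|^2e^w/\int|\phi|^2e^w$. The Euler-Lagrange equation is $\Delta w+e^U=4\pi d-\kappa'$, which is \eqref{U} by \eqref{PL}. Since $\phi$ is orthogonal to $\ker\beta$ for the weight $e^w$, the moment class of this solution is $\beta$. Therefore $S=(0,\rho]$.

The moment class is continuous by Proposition \ref{top}. It is an injective map between manifolds of dimension $2N$. By invariance of domain it is a homeomorphism onto its image, and (i) is proved.

In (ii) we have $m<d/2$, so $Z$ is unique by \eqref{two}. Let $\rho_n\uparrow8\pi m$. Alternative (a) of Proposition \ref{deg} is excluded by Lemma \ref{uniq}(ii). So (b) holds along a subsequence of every such sequence, which gives the convergence.

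Finally, let $Z$ be any effective divisor of degree $m$, and let $\mathcal L$ have degree $N$. Since $N-m>2\gamma-2$, the functionals spanned by $Z$ form a space of dimension $m$. So we can choose one which is not spanned by any of the finitely many effective divisors $Z'<Z$. By the proof of Lemma \ref{ext}, $Z=Z_L$ for a subbundle of degree $d-m>d/2$. By \eqref{two} this degree is maximal, so $r(\beta)=m$. \hfill$\square$
\medskip

\noindent{\em Proof of Theorem \ref{th3}.} Condition \eqref{cond} holds for all the pairs $(N-2k,\rho-8\pi k)$ with $2k\le N$ and $k\le m$. So all the solutions involved are regular, by Theorem \ref{th2}. By Theorem \ref{th1}, $\Mb_{N,\rho}$ is compact and $\M_{N,\rho}$ is dense in it.

Let $(E,s)$ be any pair of degree $d$, with zero divisor $Z$ of degree $k$. Let $\beta'$ be the class of the pair $(E',s')$ in \eqref{twist}. The line subbundle of $E$ which contains $s$ has degree $k$. By Lemma \ref{ext}, the largest degree of the other line subbundles is $d-k-r(\beta')$. So $(E,s)$ is $m$-stable if and only if
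$$k\le m\quad\text{and}\quad r(\beta')\ge m-k+1.$$
Equivalently, $0<\rho-8\pi k<8\pi r(\beta')$. This forces $\beta'\neq0$, and hence $N-2k\ge0$. By Theorem \ref{th2}(i) and Lemma \ref{corr}, these are exactly the pairs which come from generalized solutions, and each of them comes from only one. We thus have a bijection
$$\Psi:\Mb_{N,\rho}\to\mathcal T_m.$$
Since $\Mb_{N,\rho}$ is compact and $\mathcal T_m$ is Hausdorff, it remains to show that $\Psi$ is continuous.

By Proposition \ref{top}, we may consider convergent configurations $(A_n,s_n)\to(A,s)$, with holomorphic bundles $E_n$ and $E$. Take an effective divisor $Y$ such that $E(Y)$ is globally generated and $H^1(E(Y))=0$. The $\db$-operators of $E_n(Y)$ converge in norm to a surjective Fredholm operator. So their kernels have bases which converge uniformly to a basis of $H^0(E(Y))\cong\C^\nu$.

These bases present $E_n(Y)$ as the pull-back of the universal quotient bundle under holomorphic maps from $M$ to a Grassmannian, and these maps converge uniformly. The sections $s_n$ are represented by a convergent sequence of vectors in $\C^\nu$. Now the holomorphic maps of a given degree, together with the vectors whose associated section vanishes on $Y$, form a quasi-projective variety. It carries an algebraic family of bundles with sections. By Theorem B, its stable locus maps to $\mathcal T_m$ by a morphism. Hence $(E_n,s_n)\to(E,s)$ in $\mathcal T_m$. \hfill$\square$

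\section{The proof of Theorem \ref{th4}}
We take $\Lambda=\Omega$ with its natural metric, so that $d=2\gamma-2$ and $R_B=-K=2\pi d$. Put $\ell=v/2$. By \eqref{comp}, the Gauss-Codazzi equations say that the configuration \eqref{normal} solves \eqref{main} with
$$\kappa_t=2te^{v_t},\qquad e^{U_t}=8|\phi_t|^2e^{-v_t}.$$
By Lemma \ref{ext}(i), the last condition in \eqref{cmc} fixes the class of the extension \eqref{seq}. So the solutions of \eqref{cmc} correspond to metrics $H_t$ on one fixed pair $(E,s)$. They induce the given metric on $\det E=\Omega$, and $e^{v_t}=|s|^4_{H_t}$. Evaluating \eqref{cmc} at a maximum point of $v_t$, we get
$$0<\kappa_t\le-2K.$$
Let $t_n\to0$. We pass to a subsequence along which $\kappa_{t_n}$ converges weakly-$*$ and Lemma \ref{cpt} applies. With $s_n$ the normalized sections, we have
\begin{equation}\label{shape}
\frac{\kappa_{t_n}}{\int_M\kappa_{t_n}}=\frac{|s_n|^4}{\int_M|s_n|^4}\longrightarrow\frac{|s_\infty|^4}{\int_M|s_\infty|^4}\quad\text{uniformly.}
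\end{equation}

\noindent Step 1. We show that $\rho=\lim\int e^{U_{t_n}}$ is positive.
\medskip

Suppose that $\rho=0$. Then $s_\infty$ has no zeros by \eqref{mass}, and $\int\kappa_{t_n}\to4\pi d$. By \eqref{shape}, $t_ne^{v_{t_n}}$ is bounded away from zero, so $v_{t_n}\to+\infty$ uniformly. The Cauchy-Schwarz inequality gives
$$8|\beta(\psi)|^2\le\int_Me^{U_{t_n}}\int_M|\psi|^2e^{-v_{t_n}}\to0,$$
contrary to $\beta\ne0$.

Hence Proposition \ref{deg} applies. In alternative (a), the metrics $H_{t_n}$ themselves converge in $C^1$, because their determinant is fixed. By elliptic regularity, $(v_{t_n},\phi_{t_n})$ then converges smoothly to a solution with $t=0$. In alternative (b) we have $8\pi r=\rho\le4\pi d$, that is, $r\le\gamma-1$.
\medskip

\noindent Step 2. We prove (ii).
\medskip

Suppose that there is a solution with $t=0$. Then $\kappa=0$ and $\rho=4\pi d$, so $r\ge\gamma-1$ by Lemma \ref{uniq}(i). If $r=\gamma-1$, there is a subbundle $L$ of degree $d/2$. By \eqref{CW} it is parallel, so
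\begin{equation}\label{split}
E=L\oplus L^\perp
\end{equation}
holomorphically. Both summands have degree $\gamma-1>0$, so neither contains $s$. The divisors $Z_L$ and $Z_{L^\perp}$ span $\beta$, and they are disjoint because $s$ has no zeros. So we are in case (i).

Thus in case (ii) there is no solution with $t=0$, and alternative (b) always holds. The divisor $Z$ is unique, by \eqref{two} if $r\le\gamma-2$ and by assumption if $r=\gamma-1$. Therefore $e^{U_t}\rightharpoonup8\pi\delta_Z$ and $\int\kappa_t\to8\pi(\gamma-1-r)$ as $t\to0$.

If $r=\gamma-1$, then $\kappa_t\to0$ uniformly by \eqref{shape}. If $r\le\gamma-2$, put $w_t=v_t+\log t$. By \eqref{shape} and \eqref{meas}, along subsequences $w_t\to w$ in $L^1$ and $e^{w_t}\to e^w$ uniformly, where
$$\Delta w-2K=2e^w+8\pi\delta_Z.$$
This is the equation of the stated hyperbolic cone metric. By the maximum principle it has only one solution, so the whole family converges.
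\medskip

\noindent Step 3. We exclude alternative (b) in case (i).
\medskip

For $r\ge\gamma$ this was done in Step 1. In the remaining case, Lemma \ref{ext} gives two different subbundles of degree $d/2$. For each of them, \eqref{CW} gives
$$\int_M\kappa_t\tr(\Pi_s\Pi_L)\le\frac12\int_M\kappa_t.$$
In alternative (b), we would have $\tr(\Pi_s\Pi_L)\to1$ almost everywhere for at least one of the two. By \eqref{shape} and dominated convergence, this is impossible.
\medskip

\noindent Step 4. We show that in case (i) the limit does not depend on the sequence.
\medskip

Let $\xi$ be a traceless holomorphic endomorphism of $E$. The curvatures of two metrics differ by a $\db$-exact form, so $\int\tr(R_H\xi)$ does not depend on $H$. It vanishes for a limit metric, where $R_H=\pi d\,I$. By \eqref{main}, $\int\kappa_t\tr(\Pi_s\xi)=0$ for all $t>0$. Hence every limit metric satisfies
\begin{equation}\label{bal}
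\int_M|s|^2\langle\xi s,s\rangle=0.
\end{equation}
By Lemma \ref{uniq}(i), two limit metrics are of the form $H$ and $He^\xi$, with $\xi$ traceless, Hermitian and parallel. By \eqref{bal}, the function
$$\tau\longmapsto\int_M\langle e^{\tau\xi}s,s\rangle^2$$
has zero derivative at $\tau=0$ and at $\tau=1$. If $\xi\ne0$, then $\xi$ is invertible and this function is strictly convex. So $\xi=0$, and the whole family converges.

It remains to discuss uniqueness at $t=0$. By Lemma \ref{uniq}(i), two different solutions give a parallel splitting of $E$. Both summands have degree $d/2$ by \eqref{CW}, so $r\le\gamma-1$. Conversely, let $r=\gamma-1$. We multiply the metric on the two summands of \eqref{split} by $e^\tau$ and $e^{-\tau}$. This gives a non-constant family of solutions with the same $\beta$, and the proof is complete. \hfill$\square$

\end{document}
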